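# A short proof that every point set has two edge-disjoint plane spanning trees with short edges

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Let $S$ be a set of $n$ points in the plane, no three collinear. Let $T$ be a Euclidean minimum spanning tree of $S$, and let $\beta$ be the length of its longest edge. Edges are drawn as segments, and a graph is *plane* if no two of its edges cross. We give a short proof of the following theorem of Aichholzer, Hackl, Korman, Pilz, Rote, van Renssen, Roeloffzen and Vogtenhuber [1, Theorems 3 and 4].

**Theorem 1.** Let $n\ge4$.

**(a)** $S$ has two edge-disjoint plane spanning trees whose edges all have length at most $2\beta$, except possibly one edge of length at most $3\beta$.

**(b)** If $T$ has a vertex at which all angles between consecutive edges are less than $\pi$, no exceptional edge is needed.

The factor 3 is optimal [1]. Equally spaced, almost collinear points have only $2n-3$ pairs at distance below $(3-\varepsilon)\beta$, and two trees need $2n-2$ edges.

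**The previous proof.** To my knowledge, the only previous proof is that of [1]. It joins each vertex of $T$ to its parent and grandparent, which gives two plane trees sharing one edge. Most of the work goes into removing this shared edge. A recolouring argument handles the situation in (b). Otherwise a four-vertex subtree is classified into eight configurations, some with convex and non-convex variants. Up to three subtrees are then attached, with roots and colourings that depend on the case, and a last step repairs a possible crossing.

**What is new.** We keep the parent–grandparent idea of [1] but eliminate the classification. We set aside one triangle at the end of a longest path of $T$ and find one extra edge by a standard visibility argument. A single crossing test then decides how the two trees share the sides of the triangle. This proves (a) for all point sets at once (Section 3). Part (b) is no longer needed for (a), and is proved separately in Section 4.

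The second result of [1, Theorem 9] gives, for $n\ge 12k-3$, $k$ edge-disjoint connected plane spanning graphs with edges of length at most $12\sqrt2\,k\beta\approx16.97\,k\beta$. Section 5 gives a short proof of a stronger statement.

**Theorem 2.** If $k\geq 1$ and $n\ge3k$, then $S$ has $k$ edge-disjoint plane spanning trees whose edges have length at most $9k\beta$.

The range $n\ge 3k$ matches the result of Biniaz and García [2], which has no length bound. Our construction is centralized, the kind of method for $k>2$ asked for at the end of [1]. The construction in [1] can also be computed locally, and we do not claim this for ours.

All proofs are self-contained, apart from one use of Helly's theorem in Section 5.

## 2. A crossing lemma

Scale so that $\beta=1$. All segments below have their ends in $S$. By general position, two distinct segments are disjoint, meet only in a common end, or *cross* transversally at an interior point of both.

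If $uv$ is an edge of $T$ and $q$ is any other point of $S$, then $\angle uqv<\pi/2$. Otherwise $uv$ would be longer than both $qu$ and $qv$, and exchanging it for one of them would shorten $T$. Two standard facts follow.

- *$T$ is plane.* Two crossing edges would be the diagonals of a quadrilateral with four acute angles.
- *If $uvw$ is a path in $T$, no point of $S$ lies inside the triangle $uvw$.* Such a point $q$ would have $\angle uqv+\angle vqw>\pi$.

A segment that enters an empty triangle must reach its boundary again. Hence:

> $(*)$ If $uvw$ is a path in $T$, every segment that crosses $uw$ and does not end at $v$ crosses $uv$ or $vw$.

Let $N[v]$ consist of $v$ and its neighbours in $T$.

**Lemma 3.** If $v$ and $v'$ are distinct and not adjacent in $T$, then no segment $e$ with both ends in $N[v]$ crosses a segment $e'$ with both ends in $N[v']$.

*Proof.* Suppose they cross. Since $e'$ does not end at $v$, by $(*)$ we may replace $e$, if necessary, by an edge of $T$ at $v$ that still crosses $e'$. In the same way we may then replace $e'$ by an edge of $T$ at $v'$. But $T$ is plane. ∎

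Suppose $v$ has a designated neighbour $p(v)$, its *parent*. The *fan* $F_v$ is the star joining $p(v)$ to all other points of $N[v]$. Note that $w\,p(w)\in F_w$ and $w\,p(p(w))\in F_{p(w)}$. By Lemma 3, **edges of $F_v$ and $F_{v'}$ can cross only if $v$ and $v'$ are adjacent in $T$.**

## 3. Proof of Theorem 1(a)

Let $s$ and $t$ be the second and third vertices of a path in $T$ with the most edges. Then all neighbours of $s$ other than $t$ are leaves. Among these leaves, choose $r$ to maximize $\angle tsr\in(0,\pi)$.

**Step 1: all but three edges.** Colour the vertices of $T$ properly red and blue, with $s$ blue. Thus $r$ and $t$ are red. Put $p(s)=t$ and $p(t)=s$. For every other vertex $w$, let $p(w)$ be its neighbour on the path towards the edge $st$.

Each vertex $w\notin\{r,s,t\}$ *draws* two edges, one to $p(w)$ and one to $p(p(w))$. Each edge gets the colour of the vertex it is drawn to. Let $R$ and $B$ be the sets of red and blue edges. All these edges have length at most 2.

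Each such $w$ draws one edge of each colour, and both lead to vertices strictly closer to $\{s,t\}$ in $T$. So $R$ and $B$ are disjoint. Following red edges leads to $t$, and following blue edges leads to $s$. Therefore

$$R\text{ is a spanning tree of }S\setminus\{r,s\},\qquad B\text{ is a spanning tree of }S\setminus\{r,t\}.$$

We claim that

$$R\cup\{rs,rt,st\}\quad\text{and}\quad B\cup\{rs,st\}\quad\text{are plane.}\tag{1}$$

Indeed, $B\cup\{rs,st\}$ lies in the fans of the red vertices, and $R\cup\{rt,st\}$ lies in the fans of the blue vertices. Both are plane by Lemma 3. By the same lemma, $rs$ could cross an edge of $R$ only if that edge were some $tu\in F_s$. This would give $\angle tsu>\angle tsr$, contrary to the choice of $r$.

**Step 2: one extra edge.** We find a point $x\in S\setminus\{r,s,t\}$ such that

$$|rx|\le3\quad\text{and}\quad rx\text{ crosses no edge of }B.\tag{2}$$

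Since $n\ge4$, the tree $B$ has an edge $sy$. Choose it to minimize $\angle rsy$. Among the points of $S\setminus\{r,s,t\}$ in the closed triangle $rsy$, of which $y$ is one, choose $x$ to minimize $\angle srx$. Then

$$|rx|\le\max(|rs|,|ry|)\le|rs|+|sy|\le3.$$

Let the ray from $r$ through $x$ meet $sy$ at the point $z$. By the choice of $x$, no vertex of $B$ lies inside the triangle $rsz$. An edge of $B$ crossing $rx$ would enter this triangle, and so would reach its boundary again, off the side $rz$. By (1) it crosses neither $rs$ nor $sy$, so it would end at $s$. It would then make a smaller angle with $sr$ than $sy$ does, contrary to the choice of $y$. This proves (2).

**Step 3: sharing the triangle $rst$.** Take the following two graphs.

| | red tree | blue tree |
|---|---|---|
| if $rx$ does not cross $st$ | $R\cup\{rs,rt\}$ | $B\cup\{rx,st\}$ |
| if $rx$ crosses $st$ | $R\cup\{rs,st\}$ | $B\cup\{rx,rt\}$ |

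In each row, the two missing vertices have been attached to each tree, using four distinct new edges. So we have two edge-disjoint spanning trees of $S$, and only $rx$ can be longer than 2.

By (1) and (2), both trees are plane unless, in the second row, $rt$ crosses an edge $f\in B$. Such an $f$ crosses neither $rs$ nor $st$, so by $(*)$ it ends at $s$. Now $f$ runs through the triangle $rst$ from $s$ to the opposite side, and $rx$ runs through it from $r$ to the opposite side. Hence $f$ crosses $rx$, contradicting (2). ∎

## 4. Proof of Theorem 1(b)

Root $T$ at the given vertex $c$, and let $v_1,\dots,v_d$ be its neighbours in cyclic order. The rays $cv_i$ cut the plane into $d\ge3$ convex *sectors*. The spokes $cv_i$ and the rim edges $v_iv_{i+1}$ form a plane wheel, with one rim edge in each sector. Colour the spokes blue and the rim red, except that $cv_1$ is red and $v_1v_2$ is blue. Each colour forms a spanning tree of $N[c]$.

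Colour the vertices of $T$ properly with $c$ blue, and let each $w\notin N[c]$ draw two coloured edges as in Step 1. A *branch* consists of a grandchild $g$ of $c$ and all descendants of $g$. Whenever $g$ lies in the sector of $v_1v_2$, swap the colours of all edges drawn by its branch. Each $w$ still draws one edge of each colour towards the root. So we have two edge-disjoint spanning trees with edges of length at most 2. It remains to show that crossing edges have different colours.

A drawn edge either has the form $cg\in F_{p(g)}$, or lies in the fan of a vertex of its own branch. An edge of the second kind crosses no wheel edge, by Lemma 3. The only wheel edge that $cg$ can cross is the rim edge of its sector, which has the opposite colour.

Now let two drawn edges cross. They lie in fans $F_u$ and $F_{u'}$ with $u=p(u')$, so their colours differed before the swaps. If they come from the same branch, they still differ.

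Otherwise $u=v_i$ for some $i$, the first edge is $cg$ for a child $g$ of $v_i$, and $u'$ is another child of $v_i$. The second edge is $v_iu'$, or $v_iw$ for a child $w$ of $u'$. In the latter case $cg$ does not cross $u'w$, by Lemma 3 applied to $v_i$ and $w$. So, by $(*)$, $cg$ crosses $v_iu'$ in both cases.

The interior of $v_iu'$ meets no ray $cv_j$, since otherwise it would cross the tree edge $cv_j$, or $v_j$ would lie inside the empty triangle $cv_iu'$. Hence $g$ and $u'$ lie in the same sector. So both branches were swapped or neither was, and the colours still differ. ∎

## 5. Proof of Theorem 2

As in [1], we apply the construction of [2] inside Voronoi cells. The new idea is to position the sites, called *hubs*, so that the cells are linked through shared points of $S$. No grid is needed, and no edges between cells.

**Lemma 4.** Let $m$ be an integer with $1\le m\le n$. There are distinct hubs $c_1,\dots,c_h\in\mathbb R^2$ and *clusters* $P_1,\dots,P_h$ with union $S$ such that:

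1. every point of $P_j$ has $c_j$ as a nearest hub, at distance at most $2m$;
2. at least $m$ points of $P_j$ are within distance $m$ of $c_j$;
3. for $j>1$, $P_j$ has exactly one point in common with $P_1\cup\dots\cup P_{j-1}$.

*Proof.* We add hubs one at a time. Let $d(\cdot)$ be the distance to the nearest current hub, and let $U=\{u\in S:d(u)\le m\}$. We maintain properties 1–3, with the union of the clusters equal to $U$. Start with any $c_1\in S$ and $P_1=U$. This set contains an $m$-vertex subtree of $T$ through $c_1$, so property 2 holds.

Suppose some $q\in S$ has $d(q)>2m$. Follow a path of $T$ from $q$ until it first reaches a vertex of $U$. This path is longer than $m$, so it has more than $m$ vertices outside $U$.

Slide a point $c$ continuously along the path. At $c=q$ we have $|cu|>m\ge d(u)$ for all $u\in U$. At the other end, $|cu|=0$ for some $u\in U$. Stop at the first moment when $|cu|=d(u)$ for some $u\in U$. Make $c$ a new hub. Its cluster consists of one such $u$ and all points of $S\setminus U$ within distance $m$ of $c$.

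No point of $U$ is strictly closer to $c$ than to its old hub, and $u$ is equally close to both. The other points of the new cluster were farther than $m$ from all old hubs. So properties 1 and 3 persist. Property 2 holds because the edges of the path have length at most 1, so at least $m$ of its vertices outside $U$ are within distance $m$ of $c$. In particular, $c$ differs from all old hubs, and $U$ grows.

Eventually $d\le2m$ on all of $S$. Put each remaining point in the cluster of one nearest hub. ∎

The next lemma is the construction of Biniaz and García [2], with further points attached as in [1]. We include a proof for completeness. It uses Helly's theorem: finitely many convex sets in the plane have a common point if every three of them do.

**Lemma 5.** Let $A\subseteq P\subseteq S$ with $|A|=3k$. Then $P$ has $k$ edge-disjoint plane spanning trees in which every edge has an end in $A$.

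*Proof.* Any three $(2k+1)$-subsets of $A$ share at least three points, so the interiors of their convex hulls intersect. By Helly's theorem, the interiors of all these hulls have a nonempty open intersection. Choose $o$ in it, on no line through two points of $P$. Every open half-plane with $o$ on its boundary contains at least $k$ points of $A$, since its complement cannot contain $2k+1$ of them.

List $A$ counterclockwise around $o$ as $a_j$, $j\in\mathbb Z_{3k}$. The counterclockwise wedge $W_j$ from the ray $oa_j$ to the ray $oa_{j+k}$ then has angle less than $\pi$. Form a star by joining $a_j$ to all other points of $P$ in the closed wedge $W_j$. Seen from $o$, each edge turns counterclockwise from the centre of its star. So no edge belongs to two stars.

For $i=1,\dots,k$, the convex wedges $W_i,W_{i+k},W_{i+2k}$ tile the plane. Their three stars form a plane spanning graph of $P$, connected through the triangle $a_ia_{i+k}a_{i+2k}$. Take a spanning tree of it. ∎

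*Proof of Theorem 2.* Apply Lemma 4 with $m=3k$. Apply Lemma 5 to each $P_j$, taking for $A$ any $3k$ of its points within distance $m$ of $c_j$. Every edge has length at most $m+2m=9k$.

By property 3, the $i$-th trees of all clusters together form a spanning tree of $S$. Two clusters share at most one point, so the $k$ spanning trees are edge-disjoint. By property 1, two different clusters lie in opposite closed half-planes of the bisector of their hubs, so their edges do not cross. Hence each tree is plane. ∎
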